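\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=3.5cm, right=3.5cm, top=4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Rational Curves on Fano Hypersurfaces in Rational Homogeneous Spaces}
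\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\begin{abstract}
We determine the irreducible components of the Kontsevich spaces of rational curves on a general hypersurface of degree $d$ in a rational homogeneous space $Y$ of Picard rank one and index $r$. For all but finitely many $Y$, these spaces are irreducible of the expected dimension whenever $3\le d\le r-3$. For Hermitian symmetric $Y$ of large index we also settle the case $d=r-2$, where a second component appears, and in large rank we treat complete intersections of index at least $3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex Fano variety with $-K_X=\mc{O}(\iota)$, where $\mc{O}(1)$ is ample. The rational curves of degree $e$ on $X$ are compactified by the Kontsevich space $\mbar_{0,0}(X,e)$. Each of its components has dimension at least $\iota e+\dim X-3$, which is called the expected dimension. The first questions about this space are whether equality holds and how many components there are. They matter both for the enumerative meaning of Gromov--Witten invariants and for the geometric form of Manin's conjecture. For homogeneous varieties the answer is known:

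\begin{thm}\cite{thomsen,kp}\label{homogeneous}
Let $Y$ be a rational homogeneous space of Picard rank one. Then $\mbar_{0,n}(Y,e)$ is irreducible of the expected dimension for all $n\ge0$ and $e\ge1$.
\end{thm}

The next case is that of a general hypersurface in $Y$. For $Y=\PP^n$ this is the subject of a conjecture of Coskun, Harris and Starr (see \cite{cs}). Following work of Harris, Roth and Starr \cite{hrs} and of Beheshti and Kumar \cite{bk}, Riedl and Yang proved it in index at least three:

\begin{thm}\cite{ry}\label{riedlyang}
Let $X\subset\PP^n$ be a general hypersurface of degree $d\le n-2$. Then $\mbar_{0,0}(X,e)$ is an irreducible local complete intersection stack of the expected dimension.
\end{thm}

In index two, the multiple covers of lines already form a family of the expected dimension. Tseng described this case for curves of small degree:

\begin{thm}\cite{tsengnote}\label{tseng}
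Let $X\subset\PP^n$ be a general hypersurface of degree $n-1$, with $n\ge4$. If $2\le e<n-\frac12(1+\sqrt{n^2-n-15})$, then $\mbar_{0,0}(X,e)$ has two components, both of the expected dimension.
\end{thm}

The other results closest to ours concern:
\begin{enumerate}
\item General complete intersections in $\PP^n$ of total degree less than $2n/3$, for $n$ large \cite{bk}.
\item Hypersurfaces of low degree in ordinary Grassmannians \cite{findley}.
\item Lines on general hypersurfaces of low degree in orthogonal Grassmannians \cite{ghosh}.
\end{enumerate}

We extend Theorem \ref{riedlyang}, with the same bound on the index, to homogeneous spaces of every classical type. Only finitely many rational homogeneous spaces of Picard rank one have index below a given bound, so the following statement omits only finitely many $Y$.

\begin{customthm}{\ref{mainthm}}
There is a constant $r_0$ with the following property. Let $Y$ be a rational homogeneous space of Picard rank one and index $r\ge r_0$, and let $X\subset Y$ be a general hypersurface of degree $d$ with $3\le d\le r-3$. Then for every $e\ge1$, $\mbar_{0,0}(X,e)$ is an irreducible, reduced, local complete intersection stack of the expected dimension.
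\end{customthm}

The upper bound on $d$ is optimal. In the next degree we find all the components, with no bound on $e$. The hypothesis below holds for every Hermitian symmetric space of large index, that is, for Grassmannians, Lagrangian Grassmannians, spinor varieties and quadrics.

\begin{customthm}{\ref{indextwo}}
Let $Y$ be as in Theorem \ref{mainthm}, and suppose that $\dim Y\le\frac{3}{10}r^2$ or that $Y$ contains no plane. Let $X\subset Y$ be a general hypersurface of degree $r-2$. Then $\mbar_{0,0}(X,e)$ is a reduced local complete intersection stack of the expected dimension. It is irreducible for $e=1$ and has exactly two components for every $e\ge2$. One consists of the maps onto lines, and the general member of the other is birational onto its image.
\end{customthm}

The method also applies to complete intersections, including linear sections:

\begin{customthm}{\ref{completeint}}
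For every $c$ there is a constant $\rho_0$ with the following property. Let $Y$ be an irreducible compact Hermitian symmetric space of rank at least $\rho_0$, and let $X\subset Y$ be a general complete intersection of codimension $c$ which is Fano of index at least $3$. Then for every $e\ge1$, $\mbar_{0,0}(X,e)$ is an irreducible, reduced, local complete intersection stack of the expected dimension.
\end{customthm}

In all three theorems the open set of general $X$ is independent of $e$. The constants are effective, but we do not compute them. We do not treat index one.

The proofs use the induction on $e$ of \cite{hrs}. Bend-and-break applies once $e$ exceeds roughly $\dim X/\iota$, and the difficulty lies in the smaller degrees. As in \cite{ry}, we break such curves by letting $X$ vary, and we allow one extra dimension of curves through certain special points. The induction of \cite{ry} gives up about $\dim X$ in the codimension of the bad hypersurfaces at each degree, hence about $(\dim X)^2/\iota$ in total. This loss is the reason for the bound in Theorem \ref{tseng}, and it is larger here, since $\dim X$ can be quadratic in $r$. We follow instead the total dimension of a family of pointed curves over the space of all hypersurfaces. Discarding a subcurve of degree $e'$ then costs at most $e'$ (Proposition \ref{crude}), so the total loss is about $\dim X/\iota$. This reduces the problem to estimates on lines.

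Section \ref{sectionhomogeneous} collects facts about lines in $Y$, and Section \ref{sectionlines} proves the estimates on lines in $X$. Section \ref{sectionstablemaps} introduces families of stable maps and their numerical invariants. Section \ref{sectiondimension} bounds the dimension of the space of curves through a point, and Section \ref{sectioncomponents} identifies the components. The theorems are deduced in Section \ref{sectionmain}.

\section{Rational Homogeneous Spaces}\label{sectionhomogeneous}

We work over $\mathbb{C}$. Let $Y=G/P$, with $G$ simple and simply connected and $P$ a maximal parabolic subgroup. The ample generator $\mc{O}(1)$ of $Pic(Y)$ gives a projectively normal embedding $Y\subset\PP^N$. The index $r$ is defined by $-K_Y=\mc{O}(r)$.

For a subvariety $V$ of a projective space, $h_V$ denotes its Hilbert function. We put $\nu(V)=h_V(1)$, the dimension of the vector space that $V$ spans. The following bound is classical.

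\begin{lem}\label{hilbert}
Let $V$ be irreducible of dimension $s\ge1$, and put $\nu=\nu(V)$. For $i\ge1$, the number $h_V(i)$ is at least each of
$$\binom{s+i}{i},\qquad (\nu-s)\binom{s+i-1}{i-1},\qquad (\nu-1)i.$$
\end{lem}
\begin{proof}
A general hyperplane section $V'$ has $\nu(V')=\nu-1$ and $h_V(i)-h_V(i-1)\ge h_{V'}(i)$. After $s$ sections we reach a finite set whose Hilbert function is at least $\nu-s$ in positive degrees. Summing $s$ times gives $h_V(i)\ge\binom{s+i}{i}+(\nu-s-1)\binom{s+i-1}{i-1}$, which implies the three bounds.
\end{proof}

\subsection{Lines in Homogeneous Spaces}
Fix $p\in Y$. The lines of $Y$ through $p$ form a smooth irreducible variety $\CC\subset\PP(T_pY)$ of dimension $r-2$. These varieties are described in \cite{lm}. For the classical groups, the numbers we need are as follows.
$$
\begin{array}{l|c|c|c}
Y & r & \dim Y & \nu(\CC)\\ \hline
Gr(k,n) & n & k(n-k) & \dim Y\\
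OG(k,2k+b),\ b\ge3 & k+b-1 & kb+\binom k2 & kb\\
OG(n,2n) & 2n-2 & \binom n2 & \dim Y\\
SG(k,2k+b),\ b\ge0\text{ even} & k+b+1 & kb+\binom{k+1}2 & \dim Y
\end{array}
$$
Here $OG$ and $SG$ are the orthogonal and symplectic Grassmannians, and $OG(n,2n)$ means one connected component. Only finitely many $Y$ are missing from this table.

\begin{lem}\label{numerics}
If $r$ is large, then $\dim Y\le r(r+1)/2$, and either $\nu(\CC)\ge5r/2$ or $\dim Y\le3r$.
\end{lem}
\begin{proof}
The first claim is read from the table, and the second is clear when $\nu(\CC)=\dim Y$. For $OG(k,2k+b)$ we have $\dim Y\le2r$ if $k\le2$, and $kb\ge3r-6$ if $k\ge3$.
\end{proof}

The irreducible compact Hermitian symmetric spaces of rank at least $4$ are of the form $Gr(k,n)$, $OG(n,2n)$ or $SG(n,2n)$. Their ranks are $\min(k,n-k)$, $\lfloor n/2\rfloor$ and $n$. Both $r$ and $\dim Y/r$ tend to infinity with the rank.

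\begin{lem}\label{hermitian}
Fix $c$, and let $Y$ be Hermitian symmetric of sufficiently large rank.
\begin{enumerate}
\item Every irreducible $V\subset\CC$ of codimension at most $2c$ has $\nu(V)\ge0.9\dim Y$.
\item Let $q\neq p$ lie on a line of $Y$ through $p$, and let $d\ge1$. The map sending a section of $\mc{O}_Y(d)$ to its $1$-jets at $p$ and $q$ has image of codimension at most $r$.
\end{enumerate}
\end{lem}
\begin{proof}
In the three cases, $\CC$ is the Segre variety $\PP^{k-1}\times\PP^{n-k-1}$, the Grassmannian $Gr(2,n)$, and the quadratic Veronese image of $\PP^{n-1}$.

(1) We degenerate $V$, as in \cite[Lemma 2.5]{findley} for the first case. Let $j$ be its codimension. By the Borel fixed point theorem, $V$ is carried to a flat limit containing a Schubert variety of $\CC$ of codimension $j$, and $\nu$ can only drop in the limit. This Schubert variety contains $\PP^{k-1-j}\times\PP^{n-k-1-j}$, $Gr(2,n-j)$ or $\PP^{n-1-j}$ respectively. Hence $\nu(V)$ is at least $(k-j)(n-k-j)$, $\binom{n-j}2$ or $\binom{n-j+1}2$.

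(2) We may take $d=1$. Choose a chart of general, skew-symmetric or symmetric matrices in which $p=0$ and $q=E_{11}$, or $q=E_{12}-E_{21}$ in the skew case. The sections of $\mc{O}(1)$ include the constants and the matrix entries, which give all $1$-jets at $p$. They also include the $2\times2$ minors, or the $4\times4$ Pfaffians in the skew case, and these have zero $1$-jet at $p$. Their differentials at $q$ give all $dx_{ij}$ with $i,j\ge2$, or $i,j\ge3$ in the skew case. These span a subspace of codimension $r-1$ in $T_q^*Y$.
\end{proof}

\section{Lines in Hypersurfaces and Complete Intersections}\label{sectionlines}

\begin{notn}
Fix positive integers $d_1,\ldots,d_c$ such that $\iota=r-\sum d_j\ge2$, and put
$$m=\dim Y-c,\qquad E=\Big\lfloor\frac{m+1}{\iota}\Big\rfloor,\qquad \Gamma=m+E.$$
Let $W=\bigoplus_jH^0(Y,\mc{O}(d_j))$, let $B=\PP(W)$, and let $X_F\subset Y$ be the zero scheme of $F\in W$. The universal family $\XX=\{(F,p):p\in X_F\}\subset B\times Y$ is irreducible of dimension $\dim B+m$. For $\Sigma\subset\XX$ we write $\Sigma_F\subset X_F$ for its fiber over $F$. Let $W_p\subset W$ be the subspace of sections vanishing at $p$. For $F\in W_p$, let $L(F,p)\subset\CC$ be the set of lines of $X_F$ through $p$.
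\end{notn}

The expected dimension of $L(F,p)$ is $\iota-2$. The later sections use the following condition.

\begin{hyp}\label{hyplines}
There is a closed $G$-invariant subset $\Sigma\subset\XX$ of codimension at least $3$ such that, inside $W_p$:
\begin{enumerate}
\item for every $t\ge2$, the locus where $\dim L(F,p)\ge\iota-2+t$ has codimension at least $m+t(E+1)$;
\item the locus where $p\notin\Sigma_F$ and $\dim L(F,p)\ge\iota-1$ has codimension greater than $\Gamma$;
\item the locus where the lines through $p$ contained in $\Sigma_F$ form a set of dimension at least $\iota-1$ has codimension greater than $\Gamma$.
\end{enumerate}
\end{hyp}

\subsection{Codimension Estimates}
We impose the equations of $L(F,p)$ one at a time. This method is used in \cite{hrs} for projective space and in \cite{findley,ghosh} for ordinary and orthogonal Grassmannians.

By projective normality, we may compute codimensions in the space of tuples of forms on $\PP^N$. Take $p=[1:0:\cdots:0]$ and expand each form in powers of $x_0$. This produces $D=r-\iota$ arbitrary and independent forms $g_1,\ldots,g_D$ in $x_1,\ldots,x_N$, which we list in order of increasing degree. The $j$-th equation of $X_F$ contributes one form of each degree $1,\ldots,d_j$. Put
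$$V_l=\CC\cap\{g_1=\cdots=g_l=0\},$$
so that $V_D=L(F,p)$. We say that step $l$ \emph{fails} if $\dim V_l=\dim V_{l-1}$. Its \emph{type} is $(i,s)=(\deg g_l,\dim V_{l-1})$. If exactly $t$ steps fail, then $\dim L(F,p)=\iota-2+t$. If step $l$ is the $u$-th failure, then $s=\iota-2+(D-l)+u$. Since $D-l\ge\max_jd_j-i$, we get
\begin{equation}\label{type}
s\ge\iota-2+u,\qquad s+i\ge\iota-1+\max_jd_j\ge r/c-1.
\end{equation}

Given $g_1,\ldots,g_{l-1}$, step $l$ fails exactly when $g_l$ vanishes on one of the finitely many $s$-dimensional components $V$ of $V_{l-1}$. This imposes $h_V(i)$ linear conditions, and we call this number the \emph{cost} of the failure. The $g_l$ are independent, so lower bounds for the costs of several failures add up to a lower bound for the codimension.

When $s\le2$ the cost can be too small for our purposes. We then sort the varieties $V$ by their linear span, following Tseng \cite{tsengcollections}.

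\begin{lem}\label{late}
Let $r$ be sufficiently large in terms of $c$.
\begin{enumerate}
\item A failure of type $(i,s)$ with $i\ge3$ and $s\ge3$ costs at least $2r^2$.
\item The locus where there is a failure with $s=2$ has codimension at least $2r^2$.
\item Let $c=1$ and $\iota=2$, and fix $\nu\le0.9r$. The locus where $L(F,p)$ contains an irreducible curve $V$ with $\nu(V)=\nu$ has codimension at least $0.49r^2$ if $\nu=2$, and at least $0.8r^2$ if $\nu\ge3$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{hilbert} the cost is at least $\binom{s+i}{3}$. By \eqref{type} this is at least a positive constant times $r^3$.

For (2) and (3), suppose that $g_1,\ldots,g_l$ vanish on an irreducible $V\subset\CC$ of dimension $s\ge1$ with $\nu(V)=\nu$. Its span $\Lambda\cong\PP^{\nu-1}$ is spanned by $\nu$ points of $\CC$, so $\Lambda$ varies in a family of dimension less than $\nu r$. Fix $\Lambda$. Let $u_j$ be the largest dimension of a component of $\Lambda\cap\{g_1=\cdots=g_j=0\}$ that spans $\Lambda$. Then $\nu-1=u_0\ge\cdots\ge u_l\ge s$, so $u_j=u_{j-1}$ for all but at most $\nu-2$ indices $j$. At each such index, $g_j$ vanishes on a component of the previous intersection which spans $\Lambda$ and has dimension at least $s$. Lemma \ref{hilbert} bounds below the number of conditions that this imposes.

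(2) Here $i\ge r/c-3$ by \eqref{type}. Let $V$ be the surface causing the failure, and put $K=10c^2+2$. If $\nu(V)\ge K$, the cost is at least $10c^2\binom{i+1}2\ge2r^2$. The forms vanishing on $V$ include one of each degree $1,\ldots,i$. So if $\nu(V)<K$, the previous paragraph gives codimension at least
$$\sum_{j=1}^{i-K}\binom{j+2}{2}-Kr\ge2r^2.$$

(3) Here $D=r-2$ and $\deg g_j=j$, so the same paragraph gives codimension at least
$$\sum_{j=1}^{r-\nu}(\nu-1)j-\nu r\ \ge\ (\nu-1)\Big(\frac{(r-\nu)^2}{2}-2r\Big).$$
For $\nu\le1000$ the right side is $(\nu-1)r^2/2-O(r)$. For $1000<\nu\le0.9r$ it is at least $5r^2-O(r)$.
\end{proof}

\subsection{Hypersurfaces}

\begin{prop}\label{lineshyp}
Let $r$ be sufficiently large, let $c=1$, and let $d=d_1\ge3$. Assumption \ref{hyplines} holds if $\iota\ge3$. It also holds if $\iota=2$ and either $\dim Y\le\frac3{10}r^2$ or $Y$ contains no plane.
\end{prop}
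\begin{proof}
We have $E+1\le(m+3)/2$, so $\Gamma<2m+3$. By Lemma \ref{numerics}, $2m+3\le1.1r^2$ and $\Gamma\le0.76r^2$. If $\dim Y\le\frac3{10}r^2$, then $\Gamma\le0.46r^2$. A curve in $\CC$ with $\nu=2$ is a line, and it sweeps out a plane in $Y$. Therefore Lemma \ref{late}(3) gives the following.
\begin{itemize}
\item[$(*)$] If $\iota=2$, then outside a locus of codimension greater than $\Gamma$, every irreducible curve $V\subset L(F,p)$ has $\nu(V)>0.9r$.
\end{itemize}

Let $\Sigma$ be the set of $(F,p)$ such that the linear form $g_1$ vanishes on the embedded tangent space of $\CC$ at all points of a subset of dimension at least $r-4$. This set is closed and $G$-invariant, and it is defined by a condition on the $1$-jet of $F$ at $p$. Tangency at a given point is $r-1$ conditions on $g_1$, and $\dim\CC=r-2$. So $\Sigma$ has codimension at least $(r-1)-(r-2)+(r-4)=r-3$.

If $p\notin\Sigma_F$, then step $1$ does not fail, and the divisor cut by $g_1$ on $\CC$ is connected and regular in codimension one. It is therefore integral. A linear form vanishing on it is a multiple of $g_1$ on $\CC$, so $\nu(V_1)=\nu(\CC)-1$. For $V=\CC$, and for $V=V_1$ when $p\notin\Sigma_F$, Lemmas \ref{hilbert} and \ref{numerics} now give
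\begin{equation}\label{quadrics}
h_V(2)\ge\max\Big\{\binom{r-1}{2},\ (\nu(\CC)-r+2)(r-2)\Big\}>2m+3.
\end{equation}

\emph{Condition (1).} Suppose that exactly $t\ge2$ steps fail. It suffices to bound the codimension below by $m+t(m+3)/2$. Let $t=2$. If the failures are steps $1$ and $2$, we use \eqref{quadrics}. Otherwise the second failure has $i\ge3$ and $s\ge2$, and Lemma \ref{late} gives codimension at least $2r^2$. If $t\ge3$, the last $t-2$ failures have $i\ge3$ and $s\ge3$ by \eqref{type}. The codimension is then at least $2(t-2)r^2$, which is enough.

\emph{Condition (2).} Some step other than the first fails. For step $2$ we use \eqref{quadrics}, and for a failure with $i\ge3$ and $s\ge2$ we use Lemma \ref{late}. A failure with $s=1$ occurs only for $\iota=2$, at the last step. By $(*)$ we may then assume that the curve has $\nu>0.9r$, and the cost is at least $(0.9r-1)(r-2)>\Gamma$.

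\emph{Condition (3).} Let $K_p\subset Y$ be the union of the lines through $p$, so that $\dim K_p=r-1$. For the $F$ in question, $\Sigma_F$ contains an irreducible cone $Z\subset K_p$ of dimension $\iota$. Put $a=\lfloor(d-1)/2\rfloor\ge1$. We claim that, for any $T$, the locus where $h_Z(a)\ge T$ has codimension at least $T(\iota-1)-1$.

Consider the tuples $(q_1,\ldots,q_T)\in K_p^T$ imposing independent conditions on forms of degree $a$. Choose $P_j$ of degree $a$ vanishing at all of these points except $q_j$. The multiples of the $P_j^2$ show that forms of degree $d$ have arbitrary and independent $1$-jets at $q_1,\ldots,q_T$. Each condition $q_j\in\Sigma_F$ has codimension at least $r-2$, counting the equation $F(q_j)=0$. So the incidence variety of all $(F,q_1,\ldots,q_T)$ satisfying these conditions has dimension at most $\dim W+T$. Its fiber over one of our $F$ contains a dense open subset of $Z^T$, which has dimension $T\iota$. This proves the claim.

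If $\iota\ge3$, take $T=\binom{a+\iota}{\iota}$. For $a\ge3$ we have $T\ge\binom{a+\iota}3\ge r^2$, since $a+\iota\ge r/2-1$. For $a\le2$ we have $\iota\ge r-6$ and $T\ge\iota+1$. In both cases $T(\iota-1)-1>\Gamma$. If $\iota=2$, we may assume $\nu(Z)>0.9r$ by $(*)$. Then $h_Z(a)\ge(0.9r-2)\binom{a+1}2\ge r^2$, and we take $T=r^2$.
\end{proof}

\subsection{Complete Intersections}

\begin{prop}\label{linesci}
Fix $c$. Assumption \ref{hyplines} holds if $Y$ is Hermitian symmetric of sufficiently large rank and $\iota\ge3$.
\end{prop}
\begin{proof}
Here $E+1\le(m+4)/3$. Let $\Sigma$ be the closed invariant set where one of the $c$ linear steps fails. By Lemma \ref{hermitian}(1), a failure with $i=1$ costs at least $0.9\dim Y$, so $\Sigma$ has at least this codimension. By the same lemma and Lemma \ref{hilbert}, a failure with $i=2$ costs at least $(0.9\dim Y-r)(r-2c)\ge2\dim Y$. A failure with $i\ge3$ and $s\ge3$ costs at least $2r^2\ge2\dim Y$.

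The only remaining possibility is $s=2$. Such a failure occurs at the last step and is the only failure, and Lemma \ref{late}(2) covers it. This proves condition (2). It also shows that $t\ge2$ failures have codimension at least $0.9\,t\dim Y\ge m+t(m+4)/3$, which is condition (1).

For condition (3), suppose that $\Sigma_F$ contains a line through $p$, and let $q\ne p$ be a point on it. Each of the conditions $p\in\Sigma_F$ and $q\in\Sigma_F$ has codimension at least $0.9\dim Y$ in the corresponding space of $1$-jets. By Lemma \ref{hermitian}(2), together they have codimension at least $1.8\dim Y-cr$ in $W$. The point $q$ has $r-1$ parameters. So the codimension in $W_p$ is at least $1.8\dim Y-(c+1)r-c>\Gamma$.
\end{proof}

\section{Moduli Space of Stable Maps}\label{sectionstablemaps}

We use the following standard facts; see \cite{fp} and \cite[Chapter II]{kol}. A stable map is called reducible if its domain is reducible.

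The stack $\mbar_{0,n}(Y,e)$ is smooth, and the reducible maps form a divisor in it. The substack $\mbar_{0,n}(X_F,e)$ is the zero locus of a section of a vector bundle of rank $\sum(d_je+1)$. So its components have dimension at least $m+\iota e+n-3$, and it is a local complete intersection if equality holds. Suppose that $X_F$ is smooth of dimension $m$. If $f^*T_{X_F}$ is globally generated on each component of the domain, then $f$ is a smooth point of the stack, and so it lies on only one irreducible component.

By bend-and-break, a complete curve of stable maps through two distinct fixed points contains a reducible map. In particular, a complete family of dimension at least $m$ in a fiber of $\mbar_{0,1}(X_F,e)\to X_F$ contains a reducible map.

From now on we suppose that Assumption \ref{hyplines} holds. Dimensions are computed on coarse moduli spaces. Put
$$\mbar_e=\{(F,f)\in B\times\mbar_{0,1}(Y,e): f^*F=0\},$$
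and let $ev:\mbar_e\to\XX$ be evaluation at the marked point. We define two constructible functions on $\mbar_e$ with values in $\{0,1\}$. We put $\alpha(F,f)=1$ exactly when the marked point maps to $\Sigma_F$ and the image of $f$ is not contained in $\Sigma_F$. We put $\beta(F,f)=1$ exactly when $f$ is reducible.

\begin{defn}
A \emph{family of degree $e$} is an irreducible closed subvariety $\NN\subset\mbar_e$. It is \emph{invariant} if it is stable under $G$. We write $\alpha(\NN)$ and $\beta(\NN)$ for the values at a general point, and put
\begin{align*}
\gamma(\NN)&=\dim\XX-\dim ev(\NN),\\
\eps(\NN)&=\dim\NN-\dim ev(\NN)-(\iota e-2),\\
\delta(\NN)&=\gamma(\NN)-\eps(\NN)=\dim\XX+\iota e-2-\dim\NN,\\
\sigma(\NN)&=\eps(\NN)-\alpha(\NN)+\beta(\NN).
\end{align*}
\end{defn}

Thus $\eps$ is the excess dimension of a general fiber of $ev|_{\NN}$, while $\delta$ depends only on the total dimension. Our goal is to show that $\sigma\le0$ over a general $F$.

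\begin{lem}\label{borel}
Every invariant family of degree $e\ge2$ contains a reducible map.
\end{lem}
\begin{proof}
The family is projective, so it contains a point $(F,f)$ fixed by a Borel subgroup. By the Bruhat decomposition, the image of $f$ is the Schubert line, on which the Borel subgroup has two orbits, a point and its complement. If the domain were irreducible, $f$ would be a cover of $\PP^1$ of degree $e\ge2$ branched over at most one point. No such cover exists.
\end{proof}

\begin{lem}\label{split}
Let $\NN$ be a family of degree $e$ containing a reducible map. There is a family $\DD\subset\NN$ of reducible maps, and there are families $\NN_1,\NN_1',\NN_2$ of positive degrees $e_1,e_1,e_2$ with $e_1+e_2=e$, such that the following hold with $j=\gamma(\DD)-\gamma(\NN)\ge0$.
\begin{enumerate}
\item $\gamma(\NN_1)=\gamma(\NN)+j$ and $\gamma(\NN_1')=\gamma(\NN_2)$.
\item $\delta(\NN_1)\le\delta(\NN)+\eps(\NN_2)$ and $\delta(\NN_2)\le\delta(\NN)+\eps(\NN_1')$.
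\item $\sigma(\NN_1)+\sigma(\NN_2)\ge\sigma(\NN)+j+\alpha(\NN)-\alpha(\DD)\ge\sigma(\NN)$.
\end{enumerate}
These families lie over the image of $\NN$ in $B$, and they are invariant if $\NN$ is.
\end{lem}
\begin{proof}
Let $\DD$ be a component of the locus of reducible maps in $\NN$. Then
\begin{equation}\label{divisor}
\dim\DD\ge\dim\NN-1+\beta(\NN).
\end{equation}
The reducible maps are covered by the finite gluing morphisms from $\mbar_{0,2}(Y,e_1)\times_Y\mbar_{0,1}(Y,e_2)$, where stability forces $e_1,e_2\ge1$. Choose a component $\DD'$ of the preimage of $\DD$ which surjects onto $\DD$. Its points are tuples $(F,(C_1,x,y),(C_2,y))$, where $x$ is the marked point and $y$ is the node. Let $\NN_1$, $\NN_1'$ and $\NN_2$ be the images of $\DD'$ under the maps to $(F,C_1,x)$, $(F,C_1,y)$ and $(F,C_2,y)$. All of these are invariant if $\NN$ is, because $G$ is connected. Part (1) holds since $ev(\NN_1)=ev(\DD)$ and $ev(\NN_1')=ev(\NN_2)$.

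Let $\DD''$ be the image of $\DD'$ under the map to $(F,C_1,x,y)$, and put $\mu=\dim\DD''-\dim\NN_1\in\{0,1\}$. A general point of $\DD'$ maps to a general point of $ev(\NN_2)=ev(\NN_1')$. So a general fiber of $\DD'\to\DD''$ injects into a general fiber of $ev|_{\NN_2}$. Likewise, forgetting $x$ maps a general fiber of $\DD'\to\NN_2$ to a general fiber of $ev|_{\NN_1'}$, with fibers of dimension at most $1$. Hence
\begin{align}
\dim\DD&\le\dim\NN_1+\mu+\iota e_2-2+\eps(\NN_2),\label{first}\\
\dim\DD&\le\dim\NN_2+1+\iota e_1-2+\eps(\NN_1').\notag
\end{align}
Together with \eqref{divisor}, these give (2).

From \eqref{divisor}, \eqref{first} and part (1) we also get
$$\eps(\NN)+\beta(\NN)+j\le\eps(\NN_1)+\eps(\NN_2)+\mu-1.$$
So the first inequality in (3) follows once we show that
$$\alpha(\NN_1)+\alpha(\NN_2)+\mu-1-\beta(\NN_1)\le\alpha(\DD).$$
By definition $\alpha(\NN_1)\le\alpha(\DD)$. This settles every case except $\alpha(\NN_2)=\mu=1$ and $\beta(\NN_1)=0$. In that case the general $C_1$ is irreducible, $y$ ranges over all of $C_1$, and $y$ always maps to $\Sigma_F$. So $C_1$ maps into $\Sigma_F$, which gives $\alpha(\NN_1)=0$. Moreover $x$ maps to $\Sigma_F$ while $C_2$ does not map into $\Sigma_F$, which gives $\alpha(\DD)=1$. The inequality holds again.

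The second inequality in (3) is clear if $j\ge1$. If $j=0$, then $ev(\DD)=ev(\NN)$. Having image inside $\Sigma_F$ is a closed condition, so $\alpha(\DD)\le\alpha(\NN)$.
\end{proof}

\section{Rational Curves Through a Point}\label{sectiondimension}

\subsection{Curves of Low Degree}
We first prove a rough bound on $\eps$ which is valid over all of $B$, however singular $X_F$ may be. Define
$$\phi(z)=1+\frac{\max(0,z-\Gamma)}{E+1}.$$
For $e\le E$, the function $z\mapsto z-e\phi(z)$ is strictly increasing.

\begin{prop}\label{crude}
Let $\NN$ be an invariant family of degree $e\le E$.
\begin{enumerate}
\item We have $\eps(\NN)\le e\,\phi(\gamma(\NN))$.
\item If $e\ge2$ and $\delta(\NN)+e\le\Gamma$, then the families of Lemma \ref{split} satisfy $\delta(\NN_i)+e_i\le\Gamma$ for $i=1,2$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $G$ acts transitively on $Y$, $\gamma(\NN)$ is the codimension in $\PP(W_p)$ of the fiber of $ev(\NN)$ over $p$. Let $e=1$ and $\eps(\NN)=t\ge2$. Assumption \ref{hyplines}(1) gives $\gamma(\NN)\ge\Gamma+(t-1)(E+1)$, so $t\le\phi(\gamma(\NN))$. This proves (1) for $e=1$.

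Let $e\ge2$, and apply Lemmas \ref{borel} and \ref{split}. Put $\gamma^*=\max\{\gamma(\NN_1),\gamma(\NN_2)\}$, so that $\gamma^*\ge\gamma(\NN)$. By induction and Lemma \ref{split}(1),
\begin{equation}\label{pieces}
\eps(\NN_1),\ \eps(\NN_1')\le e_1\phi(\gamma^*),\qquad \eps(\NN_2)\le e_2\phi(\gamma^*).
\end{equation}
Lemma \ref{split}(2) can be written as
$$\gamma(\NN_1)\le\delta(\NN)+\eps(\NN_1)+\eps(\NN_2),\qquad \gamma(\NN_2)\le\delta(\NN)+\eps(\NN_1')+\eps(\NN_2).$$
Therefore
$$\gamma(\NN)-e\phi(\gamma(\NN))\ \le\ \gamma^*-e\phi(\gamma^*)\ \le\ \delta(\NN)=\gamma(\NN)-\eps(\NN),$$
which proves (1).

If $\delta(\NN)\le\Gamma-e=\Gamma-e\phi(\Gamma)$, the last display shows that $\gamma^*\le\Gamma$. Then \eqref{pieces} gives $\eps(\NN_1')\le e_1$ and $\eps(\NN_2)\le e_2$. Part (2) now follows from Lemma \ref{split}(2).
\end{proof}

\begin{prop}\label{nobad}
Let $\NN$ be an invariant family of degree $e\le E$ with $\delta(\NN)+e\le\Gamma$. Then $\sigma(\NN)\le0$.
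\end{prop}
\begin{proof}
Let $e=1$. By Proposition \ref{crude}(1), $\gamma(\NN)-\phi(\gamma(\NN))\le\delta(\NN)\le\Gamma-1$. So $\gamma(\NN)\le\Gamma$ and $\eps(\NN)\le1$. If $\eps(\NN)=1$, then $ev(\NN)\subset\Sigma$ by Assumption \ref{hyplines}(2), and the general line of $\NN$ is not contained in $\Sigma_F$ by Assumption \ref{hyplines}(3). Thus $\alpha(\NN)=1$ in that case. Since $\beta(\NN)=0$, we get $\sigma(\NN)\le0$.

For $e\ge2$, Proposition \ref{crude}(2) and induction give $\sigma(\NN_1)\le0$ and $\sigma(\NN_2)\le0$. We conclude by Lemma \ref{split}(3).
\end{proof}

\subsection{Curves of Arbitrary Degree}

\begin{thm}\label{dimension}
Under Assumption \ref{hyplines}, there is a dense open $U\subset B$ such that for $F\in U$ the variety $X=X_F$ is smooth of dimension $m$, $\dim\Sigma_F\le m-3$, and the following hold for all $e\ge1$.
\begin{enumerate}
\item The fiber of $\mbar_{0,1}(X,e)\to X$ over $p$ has dimension at most $\iota e-2$ if $p\notin\Sigma_F$, and at most $\iota e-1$ if $p\in\Sigma_F$. For the locus of reducible maps, both bounds drop by one.
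\item Every component of $\mbar_{0,1}(X,e)$ has dimension $m+\iota e-2$ and dominates $X$, and its general member is irreducible.
\item If $e\ge2$, every component of $\mbar_{0,1}(X,e)$ contains a reducible map.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For $e\le E$ and $a,b\in\{0,1\}$, let $S_{e,a,b}\subset\XX$ be the set of points over which the locus $\{\alpha=a,\ \beta=b\}\subset\mbar_e$ has fiber dimension greater than $\iota e-2+a-b$. This set is constructible and invariant. Suppose that it dominates $B$, and choose a component of its closure which does so. Over this component there is an invariant family $\NN$ with $\sigma(\NN)\ge1$. It has $\gamma(\NN)\le m$ and $\eps(\NN)\ge0$, so $\delta(\NN)+e\le\Gamma$. This contradicts Proposition \ref{nobad}.

We may therefore choose $U$ disjoint from the images of the finitely many $S_{e,a,b}$, and such that $X_F$ is smooth of dimension $m$ and $\dim\Sigma_F\le m-3$ for $F\in U$. Fix $F\in U$. We claim that every family $\NN$ lying over $F$ has $\sigma(\NN)\le0$, which implies (1).

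Take a counterexample of least degree $e$. By the choice of $U$ we have $e>E$, so $\iota e-2\ge m$. Replace $\NN$ by a component of a general fiber of $ev|_{\NN}$. This does not change $\eps$, $\alpha$ or $\beta$. Now $\dim\NN\ge\iota e-2\ge m$, so $\NN$ contains a reducible map by bend-and-break. Lemma \ref{split}(3) gives a counterexample of smaller degree, a contradiction.

(2) Every component has dimension at least $m+\iota e-2$. By (1), the dimension is not larger. Also by (1), the maps over any proper closed subset of $X$ form a set of smaller dimension, and so do the reducible maps.

(3) For $e>E$ this follows from (2) and bend-and-break. Let $2\le e\le E$, and let $\NN$ be a component of $\mbar_e$ dominating $B$. It is invariant, and by (2) the numbers $\gamma,\eps,\delta,\alpha,\beta,\sigma$ all vanish on it. Apply Lemmas \ref{borel} and \ref{split}. Propositions \ref{crude}(2) and \ref{nobad} give $\sigma(\NN_i)\le0$, so $j\le\alpha(\DD)$ by Lemma \ref{split}(3). If $\alpha(\DD)=1$, then $ev(\DD)\subset\Sigma$ and $j\ge3$, which is impossible. Hence $j=0$, and $\DD$ dominates $B$.

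The components of the geometric generic fiber of $\NN\to B$ are Galois conjugate, so each of them meets $\DD$. The same is then true over a general $F$. We shrink $U$ accordingly for the finitely many $e\le E$.
\end{proof}

\section{Irreducible Components of the Space of Rational Curves}\label{sectioncomponents}

We keep Assumption \ref{hyplines} and take $X=X_F$ with $F$ general. The forgetful map $\mbar_{0,1}(X,e)\to\mbar_{0,0}(X,e)$ is flat. By Theorem \ref{dimension}(2), its general fiber over each component is irreducible. So taking preimages is a bijection between the components of the two spaces. As in \cite{hrs,ry}, we distinguish components by specializing to unions of lines.

\begin{defn}
A \emph{star} of degree $1$ at $q\in X$ is a line in $X$ marked at $q$. For $e\ge2$, a star of degree $e$ at $q$ is obtained from a curve in $\mbar_{0,e+1}$, contracted to $q$, by attaching a line of $X$ through $q$ at each of the first $e$ marked points.
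\end{defn}

The stars form a closed subset of $\mbar_{0,1}(X,e)$. For general $q$, all lines through $q$ are free \cite[II.3.11]{kol}, so every star at $q$ is a smooth point of the stack.

\begin{lem}\label{stars}
Fix $e$. For general $q\in X$, every component of the fiber of $\mbar_{0,1}(X,e)\to X$ over $q$ contains a star.
\end{lem}
\begin{proof}
This is trivial for $e=1$, so let $e\ge2$. Let $M$ be a component of $\mbar_{0,0}(X,e)$, and let $\widetilde M$ be its preimage in $\mbar_{0,1}(X,e)$. By Theorem \ref{dimension}(3), $M$ contains a reducible map. So there is an irreducible closed subvariety
$$\Delta\subset\mbar_{0,1}(X,e_1)\times_X\mbar_{0,1}(X,e_2),\qquad \dim\Delta\ge m+\iota e-4,$$
which gluing maps into $M$. The fibers of this product over $X$ have dimension at most $\iota e-4$ away from $\Sigma_F$, and at most $\iota e-2$ over $\Sigma_F$. Since $\dim\Sigma_F\le m-3$, the variety $\Delta$ dominates $X$. By dimension, its fiber over a general $q$ contains a product $A_1\times A_2$ of components of the two fibers over $q$.

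By induction each $A_i$ contains a star. Joining the two stars by a contracted component carrying the marked point gives a star at $q$ in $\widetilde M$. So the stars in $\widetilde M$ dominate $X$. The components of the geometric generic fiber of $\widetilde M\to X$ are Galois conjugate, so each of them contains a star.
\end{proof}

\begin{prop}\label{irreducible}
The stack $\mbar_{0,0}(X,e)$ is a reduced local complete intersection of the expected dimension. If $\iota\ge3$, it is irreducible.
\end{prop}
\begin{proof}
By Theorem \ref{dimension}(2) it is a local complete intersection of the expected dimension. By Lemma \ref{stars} each component contains a smooth point, so it is reduced.

For general $(F,q)$, the set $L(F,q)$ is cut out of $\CC$ by general forms. If $\iota\ge3$ it has positive dimension, so it is irreducible by Bertini's theorem. The stars at $q$ then form an irreducible set of smooth points, so they lie on a single component. By Lemma \ref{stars} there is no other component.
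\end{proof}

\subsection{Hypersurfaces of Index Two}
Now let $c=1$ and $d=r-2\ge3$. For general $(F,q)$, the set $L(F,q)$ consists of $d!\cdot\deg\CC\ge6$ lines. For a line $\ell\subset X$, let $Z_F(\ell)$ be the set of pairs $(\ell',q')$, where $\ell'\ne\ell$ is a line in $X$ and $q'\in\ell\cap\ell'$.

\begin{lem}\label{incident}
For general $(F,q)$ and every $\ell\in L(F,q)$, the set $Z_F(\ell)$ is irreducible.
\end{lem}
\begin{proof}
The space $\mbar_1$ is a projective bundle over $\mbar_{0,1}(Y,1)$, so it is irreducible of dimension $\dim\XX$. It therefore suffices to fix $\ell\subset Y$ and to show that $Z_F(\ell)$ is irreducible or empty for $F$ general in the space $I\subset W$ of sections vanishing on $\ell$.

Let $Z$ be the variety of all pairs $(\ell',q')$ as above with $\ell'\subset Y$. It is irreducible of dimension $r-1=d+1$, and each of its points imposes $d$ conditions on $I$. So the incidence variety $\mc{Z}\subset I\times Z$ is irreducible of dimension $\dim I+1$. We may assume that it dominates $I$.

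Consider $\mc{Z}\times_I\mc{Z}$, with lines $\ell'$ and $\ell''$. If $\ell''$ is not in the plane spanned by $\ell$ and $\ell'$, it imposes $d$ further conditions. This part is irreducible of dimension $\dim I+2$. If $\ell''\neq\ell'$ lies in that plane, it imposes at least $d-1$ further conditions. Such pairs have at most $d+3$ parameters, so this part has dimension at most $\dim I+4-d\le\dim I+1$. The diagonal has dimension $\dim I+1$.

The generic fiber of $\mc{Z}\times_I\mc{Z}\to I$ has pure dimension $2$, so it is irreducible. Hence the generic fiber of $\mc{Z}\to I$ is geometrically irreducible.
\end{proof}

\begin{prop}\label{twocomponents}
In this situation $\mbar_{0,0}(X,1)$ is irreducible, and $\mbar_{0,0}(X,e)$ has exactly two components for $e\ge2$. One consists of the maps onto lines, and the general member of the other is birational onto its image.
\end{prop}
\begin{proof}
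Fix $e$ and a general $q\in X$. By Lemma \ref{incident}, for each $\ell\in L(F,q)$ all the other lines through $q$ lie on one component of $\mbar_{0,1}(X,1)$. There are at least three lines through $q$, and every component contains one of them. This settles the case $e=1$.

Let $e\ge2$. Since $\mbar_{0,e+1}$ is irreducible, the component containing a star at $q$ depends only on its multiset of lines $\{\ell_1,\ldots,\ell_e\}$. Suppose that $\ell_1\ne\ell_2$. Take a star with lines $\ell_1,\ell_3,\ldots,\ell_e$, and for $(\ell',q')\in Z_F(\ell_1)$ attach $\ell'$ at the point $q'$ of $\ell_1$, inserting a contracted component when $q'=q$. This defines a morphism $Z_F(\ell_1)\to\mbar_{0,1}(X,e)$, whose values for $q'=q$ are stars. By Lemma \ref{incident}, we may thus replace $\ell_2$ by any line through $q$ other than $\ell_1$ without changing the component.

These moves connect all non-constant multisets. Indeed, let $\ell$ be a member of one. If two members differ from $\ell$, we first make them differ from each other, and then we use one of them to replace the other by $\ell$. Repeating this, we reach $\{\ell,\ldots,\ell,\ell'\}$, where $\ell'\ne\ell$ can be chosen freely. We can then repeat the procedure with $\ell'$ in place of $\ell$. So the non-constant multisets determine a single component.

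The maps onto lines form a closed set fibered over $\mbar_{0,0}(X,1)$ with fiber $\mbar_{0,0}(\PP^1,e)$. It is irreducible of dimension $(m-1)+(2e-2)$, so it is a component. It contains exactly the stars with constant multisets. By Lemma \ref{stars} there are exactly two components.

Finally, for $k\ge2$ and $e/k\ge2$, the $k$-fold covers of curves of degree $e/k$ form a set of dimension at most $(m+2e/k-3)+(2k-2)<m+2e-3$. This gives the last assertion.
\end{proof}

\section{Proof of the Main Theorems}\label{sectionmain}

\begin{thm}\label{mainthm}
There is a constant $r_0$ with the following property. Let $Y$ be a rational homogeneous space of Picard rank one and index $r\ge r_0$, and let $X\subset Y$ be a general hypersurface of degree $d$ with $3\le d\le r-3$. Then for every $e\ge1$, $\mbar_{0,0}(X,e)$ is an irreducible, reduced, local complete intersection stack of the expected dimension.
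\end{thm}
\begin{proof}
Choose $r_0$ so that Proposition \ref{lineshyp} applies for $r\ge r_0$. Then Assumption \ref{hyplines} holds, and Proposition \ref{irreducible} gives the result.
\end{proof}

\begin{thm}\label{indextwo}
Let $Y$ be as in Theorem \ref{mainthm}, and suppose that $\dim Y\le\frac{3}{10}r^2$ or that $Y$ contains no plane. Let $X\subset Y$ be a general hypersurface of degree $r-2$. Then $\mbar_{0,0}(X,e)$ is a reduced local complete intersection stack of the expected dimension. It is irreducible for $e=1$ and has exactly two components for every $e\ge2$. One consists of the maps onto lines, and the general member of the other is birational onto its image.
\end{thm}
\begin{proof}
Combine Propositions \ref{lineshyp}, \ref{irreducible} and \ref{twocomponents}.
\end{proof}

Grassmannians, quadrics and spinor varieties of large index satisfy $\dim Y\le r^2/4$. A Lagrangian Grassmannian contains no plane, because a quadratic Veronese variety contains no line. So Theorem \ref{indextwo} covers all Hermitian symmetric spaces of large index.

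\begin{thm}\label{completeint}
For every $c$ there is a constant $\rho_0$ with the following property. Let $Y$ be an irreducible compact Hermitian symmetric space of rank at least $\rho_0$, and let $X\subset Y$ be a general complete intersection of codimension $c$ which is Fano of index at least $3$. Then for every $e\ge1$, $\mbar_{0,0}(X,e)$ is an irreducible, reduced, local complete intersection stack of the expected dimension.
\end{thm}
\begin{proof}
Combine Propositions \ref{linesci} and \ref{irreducible}.
\end{proof}

\begin{cor}
Let $X$ be as in one of the three theorems. Then every subvariety $Z\subsetneq X$ has Fujita invariant $a(Z,-K_X|_Z)\le1$. For every smooth projective curve $C$ of genus $g$, each component of $Mor(C,X)$ exceeds its expected dimension by at most $g\dim X$.
\end{cor}
\begin{proof}
By \cite[Theorem 1.8]{jlr}, on a smooth Fano variety the two assertions are equivalent, and they hold as soon as the second holds for one curve $C$. We have proved it for $C=\PP^1$.
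\end{proof}

\end{document}
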